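\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\aut}{\mathfrak{aut}}

\title[Discs on monotone Lagrangian tori in $\R^6$]
{A direct count of discs on monotone Lagrangian tori in $\R^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Auroux's theorem that $\R^6$ contains infinitely
many monotone Lagrangian tori distinguished by their Maslov index 2 discs,
including the signed counts. We use Brendel's tori and the standard
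symplectic and complex structures. The discs are found by complex analysis
in one variable, and a single determinant gives their Maslov index, their
regularity and their signs.
\end{abstract}

\maketitle

\section{Introduction}

A Lagrangian submanifold of $(\R^{2d},\omega_0)$ is {\em monotone} if the
area of every disc with boundary on it is a fixed positive multiple of the
Maslov index. A product of equal circles has this property, and a basic
question is how many other monotone tori there are up to
symplectomorphism. The first ones are due to Chekanov \cite{Chekanov}.
Eliashberg and Polterovich \cite{EP} recognized his torus in $\R^4$ by
counting holomorphic discs of Maslov index 2, and Chekanov and Schlenk
\cite{CS} produced further examples, finitely many in each dimension.
Infinite families were found by Vianna in $\CP^2$ \cite{Vianna} and by
Auroux in $\R^6$ \cite{Auroux}. Auroux builds his tori in a conic bundle
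over $\C^2$ with an auxiliary K\"ahler form, and then carries them to
standard $\R^6$.

Later, Brendel \cite{Brendel} described an infinite family directly in
standard $\R^6$, by lifting curves from a two-dimensional reduced space.
He distinguishes its members by the displacement energies of nearby tori,
a method which does not give disc counts. Keren Yaar \cite{KY} used
positivity of intersections to determine the classes in which Brendel's
tori bound holomorphic discs. He observed that this distinguishes the
monotone ones, provided that the standard complex structure is regular.

In this paper we list the Maslov index 2 discs on Brendel's monotone tori,
and show that they are regular and all count with the same sign. This
gives a short proof of the whole of \cite[Theorem 1]{Auroux}.

\begin{theorem}[Auroux]\label{thm:main}
Let $n\ge 0$ be an integer. There is a monotone Lagrangian torus
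$L\subset(\R^6,\omega_0)$, with any prescribed monotonicity constant, for
which the algebraic count of pseudo-holomorphic discs through a point is
non-zero in exactly $n+2$ Maslov index $2$ classes of $\pi_2(\R^6,L)$.
For a suitable spin structure these counts are
$$1,\ \tbinom n0,\ \tbinom n1,\ \dots,\ \tbinom nn,$$
with sum $2^n+1$. No symplectomorphism of $\R^6$ relates two of these tori
with different values of $n$.
\end{theorem}

\begin{remark}\ %
\begin{enumerate}
\item Nothing is deformed in our proof. The two Moser isotopies of
\cite{Auroux} are not needed, nor are the estimates that make them exist,
the singular reduced form, or the perturbation and compactness argument
that follows the discs along the first isotopy. Besides the general
properties of the disc count (\S\ref{ss:count}), the deepest tool we use
is the Riemann mapping theorem for smoothly bounded domains.
\smallskip
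\item The tori are not new. For $n\ge2$ they are the monotone members of
Brendel's family $\Upsilon_n$. According to \cite[Remark 1.2]{Brendel},
these were also studied in unpublished work of Tonkonog and Vianna and
were known to Hicks, and a computation of the superpotential led Vianna to
expect that they agree with Auroux's tori. We neither prove nor use such
an identification.
\smallskip
\item Lemma \ref{l:normal} follows the method of \cite{EP,Au,CS} and
overlaps with Keren Yaar's determination of the classes. Obtaining $2^n$
discs by sharing $n$ zeroes between two coordinates is Auroux's idea.
The use of symmetries to prove regularity appears in \cite{CS,EL,Auroux}.
The shortcut taken here is that two vector fields and the derivative of
the disc form a holomorphic frame, in which the linearized problems of all
the discs become identical (Lemma \ref{l:regular}).
\end{enumerate}
\end{remark}

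\section{Torus reduction and a curve in the reduced space}\label{s:red}

Fix $n\ge0$, and read $1/n$ as $\infty$ if $n=0$. We identify $\R^6$ with
$\C^3$, with coordinates $(x,y,z)$, so that $\omega_0=d\lambda$ for
$$\lambda=\tfrac12\bigl(|x|^2\,d\arg x+|y|^2\,d\arg y+|z|^2\,d\arg z\bigr).$$
Consider the function $f=xy/z^n$ and the manifold
$$Z=\{(x,y,z)\in(\C^*)^3\,:\,|x|=|y|,\ \ n|x|^2+|z|^2=1\}.$$
On $Z$, the quantity $\rho=|x|^2$ ranges over $(0,1/n)$, and
\begin{equation}\label{eq:modulus}
|f|=\rho\,(1-n\rho)^{-n/2}.
\end{equation}
The right-hand side is an increasing diffeomorphism
$(0,1/n)\to(0,\infty)$. So we may regard $\rho$ as a smooth function of
$f\in\C^*$, and
\begin{equation}\label{eq:coords}
(x/|x|,\ z/|z|,\ f):Z\longrightarrow S^1\times S^1\times\C^*
\end{equation}
is a diffeomorphism. Writing $\theta=\arg f$, we have
$\arg x+\arg y=\theta+n\arg z$, and hence
\begin{equation}\label{eq:liouville}
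\lambda|_Z=\tfrac12\,d\arg z+\tfrac12\,\rho\,d\theta.
\end{equation}
Thus $\omega_0|_Z$ is the pullback by $f$ of the area form
$\frac12 d\rho\wedge d\theta$ on $\C^*$.

The open rectangle $\{0<\rho<1/n,\ |\theta|<\pi\}\subset\C^*$ has area
$\pi/n$. It therefore contains a smoothly embedded closed disc $\Delta_0$
of area $\pi/(n+1)$. We fix such a disc, and orient its boundary $\Gamma$
counterclockwise.

The rotations of the two circle factors in \eqref{eq:coords} are generated
by
$$\xi_1=(ix,-iy,0)\quad\text{and}\quad\xi_2=(0,iny,iz),$$
which are holomorphic vector fields on all of $\C^3$. Where $z\ne0$, every
vector $v\in\C^3$ satisfies
\begin{equation}\label{eq:det}
\det(\xi_1,\xi_2,v)=yz\,v_1+xz\,v_2-nxy\,v_3=z^{n+1}\,df(v).
\end{equation}

\section{Monotone tori in $\C^3$ and their discs}

\subsection{The enumerative invariant}\label{ss:count}
Let $D$ be the closed unit disc, with coordinate $\zeta$. Holomorphic maps
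on $D$ are understood to be smooth up to the boundary. The group
$\Aut(D,1)$ of automorphisms fixing $1$ acts simply transitively on the
interior of $D$. We view the Lie algebras $\aut(D,1)\subset\aut(D)$ as
spaces of holomorphic functions, by writing vector fields as
$v(\zeta)\,\partial_\zeta$.

Let $L\subset\C^3$ be a monotone Lagrangian torus with an orientation and a
spin structure, and let $\beta\in\pi_2(\C^3,L)$ have Maslov index
$\mu(\beta)=2$. For a generic compatible almost-complex structure,
standard at infinity, the pseudo-holomorphic maps
$u:(D,\partial D)\to(\C^3,L)$ in the class $\beta$, taken modulo
$\Aut(D,1)$, form a closed oriented 3-manifold $\mathcal M(\beta)$.

\begin{definition}
The {\em algebraic count} $N(L,\beta)$ is the degree of the map
$ev:\mathcal M(\beta)\to L$, $[u]\mapsto u(1)$.
\end{definition}

For a disc $u$ that is holomorphic in the usual sense, let $\dbar_u$ be the
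operator $\dbar$ acting on maps $s:D\to\C^3$ with
$s(\zeta)\in T_{u(\zeta)}L$ for $\zeta\in\partial D$. The disc is
{\em regular} if $\dbar_u$ is onto. We use the following standard facts.
See \cite{EP,Au} for (A), and \cite[\S8.1]{FOOO} or \cite{Cho} for (B)
and (C).

\begin{enumerate}
\item[(A)] The counts are preserved by symplectomorphisms of $\C^3$, if
the orientation and spin structure are carried along. When all holomorphic
discs in the class $\beta$ are regular, $N(L,\beta)$ can be computed with
the standard complex structure. In that case
$$T_{[u]}\mathcal M(\beta)=\ker\dbar_u\,/\,\{vu':v\in\aut(D,1)\},$$
and the differential of $ev$ is $s\mapsto s(1)$.
\smallskip
\item[(B)] Suppose the orientation and spin structure come from a framing
of $TL$. Then $T_{[u]}\mathcal M(\beta)$ is oriented as a quotient, using
a fixed orientation of $\aut(D,1)$ and an orientation of $\ker\dbar_u$.
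The latter is determined by the boundary condition $u|_{\partial D}^*TL$
and the homotopy class of its framing, and is natural under holomorphic
changes of trivialization $D\to GL_3(\C)$.
\smallskip
\item[(C)] The number $|N(L,\beta)|$ does not depend on the orientation or
the spin structure. Changing the spin structure by
$\sigma\in H^1(L;\Z/2)$ multiplies $N(L,\beta)$ by
$(-1)^{\sigma(\partial\beta)}$.
\end{enumerate}

\subsection{A monotone torus in $\C^3$}
We now lift the curve $\Gamma$ of \S\ref{s:red}.

\begin{definition}
Let $L=Z\cap f^{-1}(\Gamma)$.
\end{definition}

By \eqref{eq:coords}, $L\simeq S^1\times S^1\times\Gamma$. We accordingly
write the elements of $\pi_2(\C^3,L)\simeq\pi_1(L)\simeq\Z^3$ as
$(\ell,k,m)$. Here $\ell$ and $k$ are the winding numbers of $x$ and $z$
along the boundary loop, and $m$ is the degree of $f$ as a map from that
loop to $\Gamma$. Let $\xi_3$ be the vector field on $L$ given by the
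positive unit tangent vector of the factor $\Gamma$. The framing
$(\xi_1,\xi_2,\xi_3)$ gives $L$ an orientation and a spin structure.

\begin{lemma}\label{l:monotone}
The torus $L$ is Lagrangian and monotone. The class $(\ell,k,m)$ has Maslov
index $2\bigl((n+1)k+m\bigr)$.
\end{lemma}

\begin{proof}
The form $\omega_0|_L$ is pulled back from the curve $\Gamma$, so it
vanishes. The Maslov index of a disc is twice the winding number along its
boundary of $\det(\xi_1,\xi_2,\xi_3)$, which equals $z^{n+1}df(\xi_3)$ by
\eqref{eq:det}. The unit tangent vector $df(\xi_3)$ turns once around the
simple closed curve $\Gamma$, so this winding number is $(n+1)k+m$.
By \eqref{eq:liouville}, the area of the disc is $\pi k+\pi m/(n+1)$.
This is $\pi/(2n+2)$ times the Maslov index.
\end{proof}

\subsection{The discs of Maslov index 2}
We will recover a disc one coordinate at a time, using a classical fact.

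\begin{lemma}\label{l:scalar}
Let $r:\partial D\to(0,\infty)$ be smooth, let $a\in\C$ have modulus
$r(1)$, and let $\zeta_1,\dots,\zeta_q$ be interior points of $D$, where
$q\ge0$ and repetitions are allowed. There is exactly one holomorphic
function $g$ on $D$ which has precisely these zeroes and satisfies
$g(1)=a$ and $|g|=r$ on $\partial D$.
\end{lemma}

\begin{proof}
The functions with these zeroes are
$g=e^h\prod_j(\zeta-\zeta_j)/(1-\bar\zeta_j\zeta)$ with $h$ holomorphic.
The boundary condition reads $\mathrm{Re}\,h=\log r$. By Fourier expansion
it has a smooth solution, unique up to an imaginary constant, and the
condition $g(1)=a$ then determines $e^h$.
\end{proof}

Fix any point $p=(x_0,y_0,z_0)\in L$. Let $\Delta_1$ be the closure of
$\CP^1\setminus\Delta_0$; its interior contains $0$ and $\infty$.
Since $\Gamma$ is smooth, the Riemann maps of its two sides extend to
diffeomorphisms $\phi_0:D\to\Delta_0$ and $\phi_1:D\to\Delta_1$
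\cite[\S3.3]{Pommerenke}. We choose them so that
$\phi_0(1)=\phi_1(1)=f(p)$ and $\phi_1(0)=\infty$, and set
$$F_0(\zeta)=\phi_0(\zeta),\qquad F_1(\zeta)=\phi_1(\zeta^n).$$
(If $n=0$, then $F_1$ is the constant $f(p)$.)

\begin{lemma}\label{l:normal}
Let $u=(x,y,z):(D,\partial D)\to(\C^3,L)$ be a holomorphic disc of Maslov
index $2$ in the class $(\ell,k,m)$, with $u(1)=p$. Then $k\in\{0,1\}$,
and exactly one reparametrization of $u$ by $\Aut(D,1)$ satisfies
\begin{equation}\label{eq:normal}
xy=z^nF_k,\qquad z/\zeta^k\ \text{is holomorphic and nowhere zero}.
\end{equation}
\end{lemma}

\begin{proof}
Put $F=f\circ u$, and let $c$ be any interior point of $\Delta_0$. By the
argument principle, $z$ has $k$ zeroes, and the holomorphic function
$$xy-cz^n=z^n(F-c)$$
has $nk+m$ zeroes. By Lemma \ref{l:monotone}, $nk+m=1-k$. Hence
$k\in\{0,1\}$.

If $k=0$, then $F$ is holomorphic and $m=1$. So $F$ takes each value in the
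interior of $\Delta_0$ once, and no value outside $\Delta_0$.
Reparametrize so that $F(0)=\phi_0(0)$.

If $k=1$, reparametrize so that the simple zero of $z$ is at the origin.
None of the functions $xy-cz^n$ has a zero. So $F$ takes values in
$\Delta_1$, and its only pole is at the origin, of order exactly $n$
(there is no pole if $n=0$).

In either case $G=\phi_k^{-1}\circ F$ is defined on $D$. It is holomorphic,
since $F$ is either constant or maps interior points to interior points.
It has modulus 1 on $\partial D$, and $G(1)=1$. Its zeroes are those of
$\zeta$ if $k=0$, and those of $\zeta^n$ if $k=1$. By Lemma
\ref{l:scalar}, $G=\zeta$ or $G=\zeta^n$ respectively, that is, $F=F_k$.
The reparametrization is unique because \eqref{eq:normal} dictates which
point is moved to the origin.
\end{proof}

\begin{corollary}\label{cor:discs}
Up to $\Aut(D,1)$, the holomorphic discs of Maslov index $2$ with $u(1)=p$
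consist of one disc in the class $(0,0,1)$ and $\binom n\ell$ discs in the
class $(\ell,1,-n)$ for each $\ell=0,\dots,n$.
\end{corollary}

\begin{proof}
Fix $k\in\{0,1\}$. We count the holomorphic discs with $u(1)=p$ that
satisfy \eqref{eq:normal}. Given \eqref{eq:normal}, the condition
$u(\partial D)\subset L$ is equivalent to
$$|x|^2=\rho\circ F_k\quad\text{and}\quad|z|^2=1-n\,\rho\circ F_k
\quad\text{on }\partial D,$$
since $|y|=|x|$ then follows from \eqref{eq:modulus}. By Lemma
\ref{l:scalar} there is exactly one choice of $z$.

The function $z^nF_k$ is then holomorphic. If $k=0$ it has no zeroes,
because $0\notin\Delta_0$. If $k=1$ it has $n$ simple zeroes, namely the
solutions of $\zeta^n=\phi_1^{-1}(0)$; note that $0<|\phi_1^{-1}(0)|<1$.
The zeroes of $x$ must be simple and form a subset $I$ of the zeroes of
$z^nF_k$. Conversely, for each subset $I$, Lemma \ref{l:scalar} gives
exactly one $x$, and then $y=z^nF_k/x$ is holomorphic with $y(1)=y_0$.

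For $k=0$ the resulting disc has class $(0,0,1)$. For $k=1$ it has class
$(|I|,1,-n)$, because $\phi_1$ traverses $\Gamma$ clockwise. All these
classes have Maslov index 2. By Lemma \ref{l:normal}, every disc has been
listed exactly once.
\end{proof}

\subsection{Regularity and signs}
It remains to see how each of these discs contributes to the algebraic
count.

\begin{lemma}\label{l:regular}
Every holomorphic disc of Maslov index $2$ with boundary on $L$ is regular.
The differential of $ev$ is an isomorphism at each of them, and its sign
is the same for all discs in all classes.
\end{lemma}

\begin{proof}
Let $u$ be such a disc. Take $p=u(1)$, and normalize $u$ as in
\eqref{eq:normal}. Along $\partial D$ the vector $i\zeta u'$ is tangent to
$L$. We claim that there are holomorphic maps $e_1,e_2:D\to\C^3$ such that
\begin{enumerate}
\item[(i)] the matrix $A=(e_1,e_2,u')$ is invertible at every point of $D$;
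\item[(ii)] along $\partial D$, the triple $(e_1,e_2,i\zeta u')$ is a
framing of $TL$ homotopic to $(\xi_1,\xi_2,\xi_3)$.
\end{enumerate}

Suppose first that $(n,k)\ne(0,1)$, and take $e_1=\pm\xi_1\circ u$ and
$e_2=\xi_2\circ u$. By \eqref{eq:det},
$$\det A=\pm z^{n+1}F_k'.$$
If $k=0$, neither factor vanishes. If $k=1$, then $F_1'$ has no zeroes, and
its pole of order $n+1$ at the origin cancels the zero of $z^{n+1}$. This
proves (i). It follows that the $\xi_3$-component of $i\zeta u'$ never
vanishes on $\partial D$, and we use its sign as the sign in $e_1$.
Linear interpolation then deforms $(e_1,e_2,i\zeta u')$ through framings to
$(\pm\xi_1,\xi_2,\pm\xi_3)$, with equal signs. This differs from
$(\xi_1,\xi_2,\xi_3)$ by a constant rotation, which proves (ii).

If $(n,k)=(0,1)$, then $L$ is the product of a torus in $\C^2$ with the
unit circle, and $u(\zeta)=(x_0,y_0,z_0\zeta)$. Along the boundary,
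$i\zeta u'=\xi_2$, while $\xi_3$ and $\xi_1$ are constant. We take these
constants as $e_1$ and $e_2$, and the claim holds in this case too.

Now use $A$ as a trivialization of $u^*T\C^3$. Then $\dbar_u$ becomes the
operator $\dbar$ with boundary condition
\begin{equation}\label{eq:model}
\R\oplus\R\oplus i\zeta\R\subset\C^3.
\end{equation}
By (ii), the framing becomes, up to homotopy, the one given by the
generators $1$, $1$, $i\zeta$ of the three summands. An infinitesimal
reparametrization $vu'$ becomes $(0,0,v)$.

The three scalar problems in \eqref{eq:model} have Maslov indices $0$, $0$
and $2$. A scalar problem of non-negative Maslov index on the disc is
surjective \cite[Theorem C.1.10]{MS}, so $u$ is regular. The three kernels
are $\R$, $\R$ and $\aut(D)$, and the differential of $ev$ is the
isomorphism
$$\R\oplus\R\oplus\bigl(\aut(D)/\aut(D,1)\bigr)\longrightarrow
\R\oplus\R\oplus i\R$$
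given by evaluation at $1$. This map does not depend on $u$. Neither does
the orientation of its target, by (ii), nor that of its source, by (ii)
and (B). So its sign does not depend on $u$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By Lemma \ref{l:monotone}, $L$ is a monotone Lagrangian torus. By (A),
Corollary \ref{cor:discs} and Lemma \ref{l:regular}, there is a sign
$\varepsilon=\pm1$ such that
$$N\bigl(L,(0,0,1)\bigr)=\varepsilon,\qquad
N\bigl(L,(\ell,1,-n)\bigr)=\varepsilon\tbinom n\ell\quad(0\le\ell\le n),$$
and the count is zero in every other class of Maslov index 2. If the
orientation conventions give $\varepsilon=-1$, we change the spin structure
by the class $\mu/2 \bmod 2$ in $H^1(L;\Z/2)$. By (C), this reverses all
the signs. We obtain $n+2$ non-zero counts with the stated values, and
their sum is $2^n+1$.

A dilation of $\C^3$ by $t>0$ preserves the complex structure, the Maslov
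indices and the counts, and it multiplies areas by $t^2$. So every
monotonicity constant occurs. Finally, by (A) and (C), the number of
classes with non-zero count is invariant under symplectomorphisms, and
this number determines $n$. \qed

\section{Comments on the construction}

The following observations are not used in the proof. For $n\ge2$ the
reduced space $\C^*$ closes up to a sphere of area $\pi/n$, with two
special points \cite{Brendel}. The point $f=\infty$ is an orbifold point of
order $n$, and over $f=0$ the complex level set of $f$ has the two
components $x=0$ and $y=0$. Both points lie in $\Delta_1$. The maps $F_0$
and $F_1$ are the universal covers of $\Delta_0$ and of the orbifold
$\Delta_1$. Monotonicity says that these covers have equal areas:
$$\frac{\pi}{n+1}=n\Bigl(\frac\pi n-\frac\pi{n+1}\Bigr).$$
The non-vanishing of $z^{n+1}F_k'$ says that they are unramified as maps of
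orbifolds. The cover $F_1$ passes $n$ times through $0$, and each time a
lift must choose one of the two components, which accounts for $2^n$.

In \cite{Auroux} the same $n$ choices arise where a disc in $\C^2$ meets
the discriminant curve of a conic bundle. That bundle is the projection of
$\C^3$ to $(z,w)$, where $w$ is an affine function of $xy-cz^n$, the
polynomial that appears in Lemma \ref{l:normal}. Auroux's tori are lifts of
tori close to $|z|=|w|=1$, and the symplectic form has to be adapted to
these coordinates. Brendel's tori are invariant under a second circle
action, which makes them Lagrangian for $\omega_0$ from the start. The
polynomial $xy-cz^n$ is then needed only for counting zeroes, and the
second circle supplies the vector field that completes the frame in Lemma
\ref{l:regular}.

\end{document}
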